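\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\RR{{\mathbb R}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\DD{{\mathbb D}}
\def\BQQ{{\overline{\mathbb Q}}}
\def\OO{\mathcal{O}}
\def\A{\mathcal{A}}
\def\p{\mathfrak{p}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AV}{AV}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\newcommand\eps{\varepsilon}
\renewcommand\phi{\varphi}

\begin{document}
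\title[Complex conjugation over finite fields]
{Complex conjugation and \\ abelian varieties over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deligne identified ordinary abelian varieties over $\FF_q$ with lattices carrying Frobenius and Verschiebung operators. Goresky and Tai interchanged these operators to define complex conjugation and anti-holomorphic involutions for polarized ordinary abelian varieties, and asked whether such notions exist beyond the ordinary case. We prove that their conjugation extends to all abelian varieties without real Frobenius eigenvalues if and only if $q$ is prime. For varieties with real multiplication by a field unramified at the characteristic $p$, it extends if and only if the residue fields at $p$ contain $\FF_q$. After inverting $p$, we determine exactly which Weil numbers admit a conjugation. We also show that a self-equivalence of the category of abelian varieties sends Frobenius, up to sign, to Frobenius or to Verschiebung.
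\end{abstract}

\maketitle

\section{Introduction.}
\subsection{Real structures and Deligne modules.}
A polarized complex abelian variety and its complex conjugate have the same first homology group and opposite Riemann forms. A real structure is an involutive isomorphism between the two. With suitable level structures, the moduli space of real principally polarized abelian varieties of dimension $g$ is a union of locally symmetric spaces for $\GL_g(\RR)$. In order to give a meaning to points modulo $p$ of these spaces, Goresky and Tai~\cite{GT} looked for real structures over a finite field $\FF_q$, where $q=p^n$.

\emph{An ordinary Deligne module} is a free abelian group $T$ of finite rank with operators $F$ and $V$ such that $FV=q$, and $F$ is semi-simple with ordinary Weil numbers as eigenvalues.

\begin{thm}\cite{Del}\label{Deligne}
There is an equivalence $A\mapsto T(A)$ between ordinary abelian varieties over $\FF_q$ and ordinary Deligne modules. It takes Frobenius to $F$, and $T(A)\otimes\ZZ_\ell$ is naturally isomorphic to the Tate module $T_\ell(A)$.
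\end{thm}

Howe~\cite{Howe} described polarizations as alternating forms $\omega$ on $T(A)$ subject to a positivity condition. Goresky and Tai observed that
\begin{equation}\label{GT_conj}
(T,F,\omega)\mapsto (T,V,-\omega)
\end{equation}
preserves this condition~\cite[Lemma 1.4]{GT}, and took this involution as the analog of complex conjugation. Its fixed objects are the ordinary abelian varieties with an anti-holomorphic involution. They left open the question whether anti-holomorphic involutions can be defined for arbitrary abelian varieties over a finite field~\cite[\S 1.2]{GT}; the corresponding local notion for Dieudonn\'e modules is studied in~\cite[\S 11]{GT}. We answer this question by determining when the involution~\eqref{GT_conj} extends.

\subsection{Complex conjugations.}
Fix a totally real number field $L\subset\BQQ$ that is unramified at $p$. The case considered in~\cite{GT} is $L=\QQ$. We work with abelian varieties over $\FF_q$ with an action of the ring of integers $\OO_L$; all morphisms and polarizations are $\OO_L$-linear. The Frobenius and Verschiebung endomorphisms of $A$ are denoted by $F_A$ and $V_A=q/F_A$, or simply by $F$ and $V$. The Weil pairing of a polarization $\lambda$ is denoted by $e_\lambda$.

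For a $\Gal(\BQQ/L)$-stable set $\Pi$ of Weil numbers, let $\AV_{L,\Pi}$ be the category of those $A$ for which the roots of the minimal polynomial of $F_A$ over $L$ belong to $\Pi$. The category $\AV_{L,\Pi}[1/p]$ is obtained by inverting $p$ in the groups of morphisms; here we also allow polarizations to be divided by powers of $p$.

The question of Goresky and Tai is stated informally. We make it precise by listing the formal properties of~\eqref{GT_conj}.

\begin{deff}\label{conj_def}
Let $\A$ be $\AV_{L,\Pi}$ or $\AV_{L,\Pi}[1/p]$. \emph{A complex conjugation} on $\A$ is an $\OO_L$-linear functor $c:\A\to\A$, together with an isomorphism $\iota:c^2\to\id$ and natural isomorphisms of $\ZZ_\ell$-modules $\gamma_\ell:T_\ell(A)\to T_\ell(cA)$ for all $\ell\neq p$, such that
\begin{enumerate}
\item $c(F_A)=V_{cA}$;
\item $T_\ell(\iota)\circ\gamma_\ell\circ\gamma_\ell=\id$;
\item for any polarization $\lambda$ of $A$ there is a polarization $c\lambda$ of $cA$ with
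\[e_{c\lambda}(\gamma_\ell x,\gamma_\ell y)=-e_\lambda(x,y)\quad\text{for all }\ell\neq p.\]
\end{enumerate}
\emph{A real structure}, or an anti-holomorphic involution, on $(A,\lambda)$ is an isomorphism $\tau:cA\to A$ such that $\tau\circ c(\tau)=\iota$ and $\tau^*\lambda=c\lambda$.
\end{deff}

Our main result is the following.

\begin{thm}\label{main}
Let $\Pi$ be the set of all non-real Weil numbers over $\FF_q$. The category $\AV_{L,\Pi}$ admits a complex conjugation if and only if $n$ divides the residue degree of every prime of $L$ over $p$. In this case the conjugation can be chosen so that it preserves the degrees of polarizations and restricts to~\eqref{GT_conj} on ordinary abelian varieties.
\end{thm}

Real Weil numbers can never be included, by Theorem~\ref{adm_thm} below.

\begin{corollary}
The conjugation of Goresky and Tai extends to the category of all abelian varieties over $\FF_q$ without real Frobenius eigenvalues if and only if $q=p$.
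\end{corollary}

\begin{rem}
If $q=p$ and $L=\QQ$, then a functor that interchanges $F$ and $V$ can be read off from the anti-equivalence of Centeleghe and Stix~\cite{CS}; in this case the point is the compatibility with polarizations. For general $q$, Rybakov~\cite{Ry} describes abelian varieties by semi-linear modules over an auxiliary number ring, in the simplest case one whose $p$-adic completion is $W(\FF_q)$. Our condition on $L$ has a similar effect: it splits both the endomorphism algebras and the Dieudonn\'e ring at $p$.
\end{rem}

\subsection{Admissible Weil numbers.}
For a Weil number $\pi$ put
\[\beta=\pi+q/\pi,\quad K=L(\pi),\quad\text{and}\quad K^+=L(\beta).\]
Let $D_\pi$ be the endomorphism algebra of the corresponding simple object. It is a central division algebra over $K$, and its invariants are given by formula~\eqref{inv} below.

\begin{deff}\label{adm_def}
A Weil number $\pi$ is \emph{admissible} over $L$ if
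\begin{enumerate}
\item $\pi$ is not real;
\item every local invariant of $D_\pi$ is $0$ or $1/2$;
\item either some place of $K^+$ over $p$ does not split in $K$, or the number of places of $K^+$ that lie below a ramified place of $D_\pi$ is even.
\end{enumerate}
\end{deff}

\begin{thm}\label{adm_thm}
The category $\AV_{L,\Pi}[1/p]$ admits a complex conjugation if and only if every $\pi\in\Pi$ is admissible over $L$.
\end{thm}

\begin{ex}
Let $L=\QQ$. If $n\geq 3$ and $\pi^2-p\pi+q=0$, then the invariants of $D_\pi$ at $p$ are $\pm 1/n$, and condition $(2)$ fails. If $q=p^2$, $p\equiv 1\pmod 4$, and $\pi=p\sqrt{-1}$, then only condition $(3)$ fails.
\end{ex}

\subsection{The case $L=\QQ$.}
In this case we write $\AV_\Pi$ for $\AV_{L,\Pi}$. If $n>1$ and $p$ is not inverted, we do not classify the sets $\Pi$ that admit a conjugation. However, the cases $n=2$ and $n\geq 3$ behave differently.

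\begin{thm}\label{Q_thm}
Let $L=\QQ$.
\begin{enumerate}
\item Let $n=2$. If every $\pi\in\Pi$ is non-real and $\ord_p N_{K^+/\QQ}(\beta+2p)$ is even, then $\AV_\Pi$ admits a complex conjugation.
\item Let $n\geq 3$. If $\AV_\Pi$ has a self-equivalence that takes $F$ to $V$, then all Newton slopes of its objects belong to $\{0,1/2,1\}$.
\end{enumerate}
\end{thm}

One could look for a symmetry that moves Frobenius in some other way. Apart from the quadratic twist, which changes the sign of $F$, there is none.

\begin{thm}\label{rigid_thm}
Assume that $\Pi$ contains all ordinary Weil numbers, and let $\Phi$ be a self-equivalence of $\AV_\Pi$. Then there exists $\eta\in\{\pm F,\pm V\}$ such that $\Phi(\eta_A)=F_{\Phi(A)}$ for all $A$.
\end{thm}

\section{Preliminaries}
We write $\Hom^\circ$ and $\End^\circ$ for $\OO_L$-linear morphisms tensored with $\QQ$. The valuation $\ord_p$ is normalized by $\ord_p(p)=1$. We say that a linear map $\gamma$ \emph{reverses} a bilinear form $e$ if $e(\gamma x,\gamma y)=-e(x,y)$.

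\subsection{Involutions}\label{inv_sec}
An involution of the first kind on a central simple algebra is \emph{orthogonal} if, over a splitting field, it is adjoint to a symmetric form. A tensor product of orthogonal involutions is orthogonal. An involution of the first kind on a quaternion algebra is orthogonal as soon as it fixes a non-central element. If an algebra has an involution of the first kind, then its Brauer class is killed by $2$. See~\cite[\S\S 2--3]{KMRT} for these facts.

Let the center be a totally real field. A positive involution on a matrix algebra over Hamilton's quaternions is not orthogonal. Hence, an algebra with a positive orthogonal involution is split at all real places. Conversely, a quaternion algebra that is split at all real places has a positive orthogonal involution~\cite[\S 21]{Mum}.

\begin{lemma}\label{reverse}
Let $k_0$ be a finite product of finite extensions of $\QQ_\ell$, and let $k_1$ be a quadratic \'etale $k_0$-algebra with conjugation $x\mapsto\bar x$. Let $*$ be an orthogonal involution of $\Mat_d(k_0)$, extended to $\Mat_d(k_1)$ by the conjugation of $k_1$. Suppose that $e$ is an alternating $\QQ_\ell$-bilinear form on $k_1^d$ with $e(sx,y)=e(x,s^*y)$ for all $s\in\Mat_d(k_1)$. Then the coordinatewise conjugation of $k_1^d$ reverses $e$.
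\end{lemma}
\begin{proof}
We have $s^*=b^{-1}\bar s^{\,t}b$ for a symmetric matrix $b\in\GL_d(k_0)$. The form $e_1(x,y)=\Tr_{k_1/\QQ_\ell}(\bar x^{\,t}by)$ is symmetric, non-degenerate and invariant under conjugation, and its adjoint involution on $\Mat_d(k_1)$ is $*$. Therefore, $e(x,y)=e_1(x,\xi y)$, where $\xi$ commutes with $\Mat_d(k_1)$, that is, $\xi\in k_1$. Since $e$ is alternating, $\bar\xi=-\xi$. We get
$e(\bar x,\bar y)=e_1(x,\bar\xi y)=-e(x,y)$.
\end{proof}

\subsection{Tate--Honda theory.}
We use the theorems of Tate~\cite{Ta} and Honda~\cite{Ho} in the version with coefficients in $L$; see~\cite[\S\S 3, 9, 10]{Ko}. The isogeny category of abelian varieties with an action of $L$ is semi-simple. Its simple objects $B_\pi$ correspond to the $\Gal(\BQQ/L)$-orbits of Weil numbers. The algebra $D_\pi=\End^\circ(B_\pi)$ is ramified at the real places of $K$, is split at the finite places not dividing $p$, and for $w|p$
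\begin{equation}\label{inv}
\inv_w D_\pi=\frac{w(\pi)}{w(q)}[K_w:\QQ_p]=\frac{1}{n}\ord_p N_{K_w/\QQ_p}(\pi)\in\QQ/\ZZ.
\end{equation}
If $\pi$ is not real, then $K$ is a CM-field with real subfield $K^+$, and $\bar\pi=q/\pi$. In all cases the orbit of $\pi$ is determined by the orbit of $\beta$.

Let $X$ be isogenous to a power of $B_\pi$, and let $\dim_K\End^\circ(X)=d^2$. For $\ell\neq p$ the module $V_\ell(X)=T_\ell(X)\otimes\QQ$ is free of rank $d$ over $K\otimes\QQ_\ell$. For $w|p$ the $w$-part of the $p$-divisible group of $X$, taken up to isogeny, has height $d[K_w:\QQ_p]$ and a single slope $w(\pi)/w(q)$. We call $w$, and the place of $K^+$ below it, \emph{ordinary} if this slope is $0$ or $1$, that is, if $\beta$ is a unit at $w$. Ordinary places of $K^+$ split in $K$. Any positive involution of $\End^\circ(X)$ is the Rosati involution of some polarization~\cite[Lemma 9.2]{Ko}.

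\subsection{Tate and Dieudonn\'e modules.}
For any prime $\ell$ put
\[R'_\ell=(\OO_L\otimes\ZZ_\ell)[F,V]/(FV-q).\]
If $\ell\neq p$, then $T_\ell(A)$ is a module over $R_\ell=R'_\ell$.

At $p$ we separate the local-local part of the $p$-divisible group from the rest, as in~\cite{BKM}. Let $T'(A)=\varprojlim A[p^r](\overline{\FF}_q)$, and put
\[T^{\mathrm{ord}}(A)=T'(A)\oplus\Hom(T'(A^\vee),\ZZ_p).\]
This $R'_p$-module determines the \'etale and multiplicative parts. If $A$ is ordinary, it is naturally isomorphic to $T(A)\otimes\ZZ_p$~\cite{Del}.

Let $W=W(\FF_q)$, and let $\sigma$ be its Frobenius automorphism. Denote by $\DD$ the ring generated over $W$ by $\phi$ and $\psi$ with the relations
\[\phi\psi=\psi\phi=p,\quad \phi a=\sigma^{-1}(a)\phi,\quad \psi a=\sigma(a)\psi\qquad(a\in W).\]
The covariant Dieudonn\'e module $M(A)$ of the local-local part is a $\DD$-module on which $\phi^n=F$ and $\psi^n=V$. We put
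\[T_p(A)=T^{\mathrm{ord}}(A)\oplus M(A),\quad V_p(A)=T_p(A)\otimes\QQ,\quad R_p=R'_p\times(\OO_L\otimes\DD).\]
A polarization $\lambda$ defines an alternating $\ZZ_p$-valued form $e_\lambda$ on $T_p(A)$ for which the two summands are orthogonal. On $T^{\mathrm{ord}}(A)$ it comes from $\lambda:T'(A)\to T'(A^\vee)$, and on $M(A)$ it is the trace of the usual $W$-valued form. The elements of $\OO_L\otimes W$ are self-adjoint, and $\phi$ is adjoint to $\psi$. For $\ell\neq p$ we fix a generator of $\ZZ_\ell(1)$, so that $e_\lambda$ takes values in $\ZZ_\ell$.

By~\cite{Ta,WM}, for every prime $\ell$, including $p$,
\begin{equation}\label{Tate}
\Hom(A,B)\otimes\ZZ_\ell\cong\Hom_{R_\ell}(T_\ell(A),T_\ell(B)).
\end{equation}
We also need the standard dictionary between isogenies and lattices; for part $(1)$ with an action of $\OO_L$ see~\cite[Lemmas 2.6 and 2.9]{Ry}.

\begin{prop}\label{lattices}
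\begin{enumerate}
\item Let $\Lambda_\ell\subset V_\ell(X)$ be $R_\ell$-stable lattices, equal to $T_\ell(X)$ for almost all $\ell$. Then there is a quasi-isogeny $A\to X$ that identifies $T_\ell(A)$ with $\Lambda_\ell$ for all $\ell$.
\item An element of $\Hom^\circ(A,B)$ is a morphism if and only if it maps $T_\ell(A)$ to $T_\ell(B)$ for all $\ell$.
\item A positive rational multiple $\lambda$ of a polarization of $A$ is a polarization if and only if $e_\lambda$ is integral on all $T_\ell(A)$. Its degree is determined by the discriminants of $e_\lambda$ on $T^{\mathrm{ord}}(A)$, on $M(A)$, and on $T_\ell(A)$ for $\ell\neq p$.
\end{enumerate}
\end{prop}

\section{A general existence theorem}
\subsection{Conjugation data.}
Let $\Sigma$ be either the set of all primes, or the set of all primes different from $p$. Accordingly, let $\A$ be $\AV_{L,\Pi}$ or $\AV_{L,\Pi}[1/p]$. Denote by $r\mapsto\bar r$ the automorphism of $R'_\ell$ over $\OO_L\otimes\ZZ_\ell$ that interchanges $F$ and $V$. If $p\in\Sigma$, we assume that we are given an $\OO_L\otimes\ZZ_p$-linear automorphism of $\OO_L\otimes\DD$ of order two that interchanges $\phi$ and $\psi$. Then $r\mapsto\bar r$ is defined on $R_\ell$ for all $\ell\in\Sigma$.

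\begin{deff}\label{datum}
\emph{A conjugation datum} for $\pi$ over $\Sigma$ consists of a polarized variety $(X_\pi,\lambda_\pi)$ isogenous to a positive power of $B_\pi$, a ring automorphism $\theta$ of $\End^\circ(X_\pi)$, and $\QQ_\ell$-linear involutions $\gamma_\ell$ of $V_\ell(X_\pi)$ for $\ell\in\Sigma$ such that
\begin{itemize}
\item[($a$)] $\gamma_\ell r\gamma_\ell=\bar r$ for all $r\in R_\ell$;
\item[($b$)] $\gamma_\ell f\gamma_\ell=\theta(f)$ for all $f\in\End^\circ(X_\pi)$;
\item[($c$)] $\gamma_\ell$ reverses $e_{\lambda_\pi}$;
\item[($d$)] $\gamma_\ell$ preserves $T_\ell(X_\pi)$ for almost all $\ell$.
\end{itemize}
\end{deff}

No compatibility between the data for different $\pi$ is required.

\begin{thm}\label{general}
If every orbit in $\Pi$ has a conjugation datum over $\Sigma$, then $\A$ admits a complex conjugation. If $p\in\Sigma$, this conjugation preserves the degrees of polarizations.
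\end{thm}
\begin{proof}
Let $X$ be a finite product of the varieties $X_\pi$, with repetitions allowed, and let $\lambda_X$ be the product polarization. The involutions $\gamma_\ell$ act on $V_\ell(X)$ factor by factor. There are no non-zero morphisms between factors from different orbits. Hence, for two such products and $f\in\Hom^\circ(X,X')$ there is a unique $\theta(f)\in\Hom^\circ(X,X')$ that acts as $\gamma_\ell f\gamma_\ell$ for all $\ell\in\Sigma$.

By Proposition~\ref{lattices}, $\A$ is equivalent to the category of triples $(X,\eps,\Lambda)$, where $\eps\in\End^\circ(X)$ is an idempotent, and $\Lambda=(\Lambda_\ell)_{\ell\in\Sigma}$ is a family of $R_\ell$-stable lattices in $\eps V_\ell(X)$, equal to $\eps T_\ell(X)$ for almost all $\ell$. A morphism of triples is an element of $\eps'\Hom^\circ(X,X')\eps$ that maps $\Lambda_\ell$ to $\Lambda'_\ell$ for all $\ell\in\Sigma$. Put
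\[c(X,\eps,\Lambda)=(X,\theta(\eps),(\gamma_\ell\Lambda_\ell)),\quad\text{and}\quad c(f)=\theta(f).\]
The lattice $\gamma_\ell\Lambda_\ell$ is $R_\ell$-stable by $(a)$, and it equals $\theta(\eps)T_\ell(X)$ for almost all $\ell$ by $(d)$. We get a functor with $c^2=\id$, and natural isomorphisms $\gamma_\ell:\Lambda_\ell\to\gamma_\ell\Lambda_\ell$. By $(a)$, the functor is $\OO_L$-linear and takes $F$ to $V$. Thus, conditions $(1)$ and $(2)$ of Definition~\ref{conj_def} hold with $\iota=\id$.

Let $*$ be the Rosati involution of $\lambda_X$. By $(c)$, it commutes with $\theta$. The positive rational multiples of polarizations of $X$ are the maps $\lambda_X\circ a$, where $a=a^*$ has positive eigenvalues. If $a$ is such an element, then so is $\theta(a)$. Any polarization $\lambda$ of $(X,\eps,\Lambda)$ is the restriction of some $\lambda_X\circ a$: add to $\lambda$ a polarization of the complementary factor. Let $c\lambda$ be the restriction of $\lambda_X\circ\theta(a)$ to the image of $\theta(\eps)$. For $\ell\in\Sigma$ and $x,y\in\eps V_\ell(X)$ we have
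\[e_{c\lambda}(\gamma_\ell x,\gamma_\ell y)=e_{\lambda_X}(\gamma_\ell x,\gamma_\ell ay)=-e_{\lambda_X}(x,ay)=-e_\lambda(x,y).\]
By Proposition~\ref{lattices}.(3), $c\lambda$ is a polarization. If $p\in\Sigma$, then $\gamma_p$ preserves both summands of $V_p(X)$ by $(a)$, and therefore $\deg c\lambda=\deg\lambda$.
\end{proof}

\subsection{Primes different from $p$.}
\begin{lemma}\label{away}
Let $\pi$ be non-real. Let $E_0$ be a central simple $K^+$-algebra of degree $d\leq 2$ that is split at the real places and at the finite places not dividing $p$. Assume that $E=E_0\otimes_{K^+}K$ is Brauer equivalent to $D_\pi$. Then $\pi$ has a conjugation datum over the set of primes $\ell\neq p$ such that $\End^\circ(X_\pi)=E$, the Rosati involution restricts to an orthogonal involution of $E_0$, and $\theta(x\otimes a)=x\otimes\bar a$.

If $E_0$ is split at the ordinary places, then $T^{\mathrm{ord}}(X_\pi)\otimes\QQ$ also has an involution with properties $(a)$, $(b)$ and $(c)$.
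\end{lemma}
\begin{proof}
Choose a power $X_\pi$ of $B_\pi$ with endomorphism algebra $E$. Choose a positive orthogonal involution of $E_0$ (the identity, if $d=1$), and extend it by the conjugation of $K$ to a positive involution of $E$. Let $\lambda_\pi$ be a polarization with this Rosati involution.

For $\ell\neq p$ we have $E_0\otimes\QQ_\ell\cong\Mat_d(K^+\otimes\QQ_\ell)$. Identify the $E\otimes\QQ_\ell$-module $V_\ell(X_\pi)$ with $(K\otimes\QQ_\ell)^d$, and let $\gamma_\ell$ be the coordinatewise conjugation. Properties $(a)$ and $(b)$ hold by construction, and $(c)$ is Lemma~\ref{reverse}. To get $(d)$, fix an order $\OO_0\subset E_0$. For almost all $\ell$ we have $\OO_0\otimes\ZZ_\ell\cong\Mat_d(\OO_{K^+}\otimes\ZZ_\ell)$, and $T_\ell(X_\pi)$ is stable under $\OO_0$ and $\OO_K$. For such $\ell$ we choose the identification so that $T_\ell(X_\pi)=(\OO_K\otimes\ZZ_\ell)^d$.

Finally, $T^{\mathrm{ord}}(X_\pi)\otimes\QQ$ is free of rank $d$ over the product of the fields $K_w$ with $w$ ordinary, so the same construction applies to it.
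\end{proof}

\subsection{The prime $p$.}
Denote by $K_0$ the product of the fields $K_w$ over the non-ordinary places $w|p$, and by $K_0^+$ the corresponding factor of $K^+\otimes\QQ_p$.

\begin{prop}\label{exist}
Assume that $n$ divides the residue degree of every prime of $L$ over $p$, and let $\Pi$ be the set of all non-real Weil numbers. Then $\AV_{L,\Pi}$ has a complex conjugation that preserves the degrees of polarizations and extends~\eqref{GT_conj}.
\end{prop}
\begin{proof}
By assumption, there is a ring homomorphism $W\to\OO_L\otimes\ZZ_p$. Therefore, $\OO_L\otimes W$ is a product of $n$ copies of $\OO_L\otimes\ZZ_p$ that are cyclically permuted by $\sigma$. Index the corresponding idempotents $u_i$ by $i\in\ZZ/n\ZZ$ so that
\[\phi u_i=u_{i+1}\phi,\quad\text{and}\quad\psi u_i=u_{i-1}\psi.\]
The formulas $\bar u_i=u_{-i}$, $\bar\phi=\psi$ and $\bar\psi=\phi$ define the required automorphism of $\OO_L\otimes\DD$.

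Let $\pi\in\Pi$. For $w|p$ the integer $\ord_p N_{K_w/\QQ_p}(\pi)$ is divisible by the residue degree of $K_w$, hence by $n$. By~\eqref{inv}, $D_\pi=K$. Apply Lemma~\ref{away} with $E_0=K^+$ and $X_\pi=B_\pi$. It remains to define $\gamma_p$ on $M=M(B_\pi)\otimes\QQ$.

Since $\phi$ is invertible on $M$, we have $u_iM=\phi^i(u_0M)$. Hence, $u_0M$ is free of rank one over $K_0$. By Lemma~\ref{reverse}, it has a $K_0$-antilinear involution $\gamma$ that reverses $e=e_{\lambda_\pi}$. Put
\[\gamma_p(\phi^ix)=\psi^i\gamma(x),\quad\text{where } x\in u_0M,\text{ and } i\in\ZZ.\]
This is well defined, because $\gamma(\phi^nx)=\gamma(\pi x)=\bar\pi\gamma(x)=\psi^n\gamma(x)$. The map $\gamma_p$ is $K_0$-antilinear, $\gamma_pu_i=u_{-i}\gamma_p$, and $\gamma_p\phi=\psi\gamma_p$. From $\psi=p\phi^{-1}$ we get $\gamma_p\psi=\phi\gamma_p$, and then $\gamma_p^2=\id$. The idempotents $u_i$ are self-adjoint, so the summands $u_iM$ are mutually orthogonal. For $x,y\in u_0M$ we have
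\[e(\psi^i\gamma x,\psi^i\gamma y)=p^ie(\gamma x,\gamma y)=-p^ie(x,y)=-e(\phi^ix,\phi^iy).\]
Thus, $\gamma_p$ reverses $e$, and Theorem~\ref{general} gives a conjugation.

If $\pi$ is ordinary, we make the following choices. Let $B_\pi$ be the variety with Deligne module $\OO_K$. Then $T_\ell(B_\pi)=\OO_K\otimes\ZZ_\ell$ for all $\ell$, and we let $\gamma_\ell$ be the conjugation of this ring. An ordinary object $A=(X,1,\Lambda)$ has the Deligne module
\[T(A)=\{x\in T(X)\otimes\QQ\mid x\in\Lambda_\ell\text{ for all }\ell\}.\]
The coordinatewise conjugation of $T(X)\otimes\QQ$ gives a natural isomorphism $(T(A),V)\to(T(cA),F)$ that induces every $\gamma_\ell$, and so changes the signs of the polarization forms. Therefore, $c$ restricts to~\eqref{GT_conj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Q_thm}.(1).]
Since $\sigma=\sigma^{-1}$, there is an automorphism of $\DD$ that fixes $W$ and interchanges $\phi$ and $\psi$. Let $\pi\in\Pi$. Consider the quaternion algebra $H_0$ over $K^+\otimes\QQ_p$ generated by $W$ and an element $\delta$ with
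\[\delta a=\sigma(a)\delta\quad(a\in W),\quad\text{and}\quad\delta^2=\beta+2p.\]
Its invariant at $v|p$ is $\frac12\ord_p N_{K^+_v/\QQ_p}(\beta+2p)$. It vanishes at the ordinary places, and the sum over all $v|p$ is zero by assumption. Hence, there is a quaternion algebra $E_0$ over $K^+$, possibly split, with the same invariants over $p$ and trivial invariants elsewhere. We have $\beta+2p=\pi(1+p/\pi)^2$. By~\eqref{inv}, $E_0\otimes_{K^+}K$ is Brauer equivalent to $D_\pi$. Apply Lemma~\ref{away}. Again, it remains to define $\gamma_p$ on $M=M(X_\pi)\otimes\QQ$.

Let $\delta$ act on $M$ as $\phi+\psi$. This makes $M$ a module over the factor $S_0$ of $H_0\otimes_{K^+}E_0$ that corresponds to $K_0^+$. We have $S_0\cong\Mat_4(K_0^+)$, and $M$ is free of rank $4$ over $K_0$. The involution adjoint to $e_{\lambda_\pi}$ fixes $W$ and $\delta$. So it is orthogonal on $H_0$, as well as on $E_0$, and therefore on $S_0$. By Lemma~\ref{reverse}, there is a $K_0$-antilinear involution $\gamma_p$ of $M$ that commutes with $S_0$ and reverses $e_{\lambda_\pi}$. Since $\psi=(p/\pi)\phi$ on $M$,
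\[\phi=\frac{\pi}{\pi+p}\,\delta,\quad\text{and}\quad\psi=\frac{p}{\pi+p}\,\delta=\frac{\bar\pi}{\bar\pi+p}\,\delta.\]
Thus, $\gamma_p\phi\gamma_p=\psi$, and we can apply Theorem~\ref{general}.
\end{proof}

\subsection{Real structures up to isogeny.}
\begin{prop}
Let $c$ be the conjugation of Proposition~\ref{exist}. Consider polarized abelian varieties with a real structure, up to quasi-isogenies that preserve both structures. They correspond bijectively to isometry classes of families $(Q_\pi)$, indexed by the orbits of non-real Weil numbers, where $Q_\pi$ is a totally positive definite quadratic space over $K^+$, and almost all $Q_\pi$ are zero. The multiplicity of $B_\pi$ equals $\dim Q_\pi$.
\end{prop}
\begin{proof}
Any object is isomorphic to $(X,1,\Lambda)$, where $X=\prod B_\pi^{m_\pi}$. A real structure is a family of matrices $\tau\in\prod\GL_{m_\pi}(K)$ with $\tau\bar\tau=1$. By Hilbert's Theorem 90, we may assume that $\tau=1$. The polarization is $\lambda_X\circ a$ for a family $a$ of totally positive definite hermitian matrices, and the condition $\tau^*\lambda=c\lambda$ says that $\bar a=a$. Likewise, a quasi-isogeny $f$ respects the real structures if and only if $\bar f=f$. So the invariant is the family of quadratic forms $a$ over the fields $K^+$. Every such family occurs: take $\Lambda_\ell=N(T_\ell(X)\cap\gamma_\ell T_\ell(X))$ for a sufficiently divisible integer $N$.
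\end{proof}

\section{Admissible Weil numbers}
\subsection{The obstruction.}
For real $\pi$ the following argument is a variant of Serre's observation that a supersingular elliptic curve has no functorial first homology with real coefficients.

\begin{prop}\label{obstruction}
If $\AV_{L,\Pi}[1/p]$ admits a complex conjugation, then every $\pi\in\Pi$ is admissible.
\end{prop}
\begin{proof}
Let $\lambda$ be a polarization of $B=B_\pi$. The functor $c$ is $\OO_L$-linear and preserves $F+V$; therefore, $X=B\times cB$ is isogenous to a power of $B$. Put $E=\End^\circ(X)$. Let $e$ and $*$ be the pairing and the Rosati involution of $\lambda\times c\lambda$. Let
\[\tau:cX=cB\times c^2B\to X\]
be the isomorphism $(x,y)\mapsto(\iota y,x)$. For $\ell\neq p$ the map $\tau_\ell=T_\ell(\tau)\circ\gamma_\ell$ is an involution of $V_\ell(X)$ that reverses $e$. By the naturality of $\gamma_\ell$,
\[\tau_\ell f\tau_\ell=\theta(f)\quad\text{for } f\in E,\quad\text{where } \theta(f)=\tau c(f)\tau^{-1}.\]
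So $\theta$ is an automorphism of $E$ that does not depend on $\ell$. It fixes $L$, takes $\pi$ to $q/\pi$, and commutes with $*$. Moreover, $\theta^2=\id$. By~\eqref{Tate},
\begin{equation}\label{Eell}
E\otimes\QQ_\ell=\End_{K\otimes\QQ_\ell}(V_\ell(X)).
\end{equation}

Suppose that $\pi$ is real. Then $K$ is totally real, and $\theta$ is $K$-linear. By the Skolem--Noether theorem, $\theta$ is the conjugation by some $t\in E^*$. By~\eqref{Eell}, $\tau_\ell=tz_\ell$, where $z_\ell\in K\otimes\QQ_\ell$. Since $\tau_\ell$ reverses $e$, we have $t^*t\,z_\ell^2=-1$. It follows that $t^*t$ belongs to $K$, and $-t^*t$ is a square at all finite places not dividing $p$. Therefore, $-t^*t$ is a square in $K$. This is impossible, because $t^*t$ is totally positive.

Thus, $\pi$ is not real, and $\theta$ acts on $K$ as the complex conjugation. By Galois descent, the fixed algebra $E_0$ of $\theta$ is central simple over $K^+$, and $E=E_0\otimes_{K^+}K$. The involution $*$ restricts to a positive involution of the first kind on $E_0$. Hence, the Brauer class of $E_0$ is killed by $2$. This proves condition $(2)$ of Definition~\ref{adm_def}.

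Let $U\subset V_\ell(X)$ be the fixed space of $\tau_\ell$. Then $V_\ell(X)=U\otimes_{K^+}K$, and~\eqref{Eell} gives $E_0\otimes\QQ_\ell=\End_{K^+\otimes\QQ_\ell}(U)$. So $E_0$ is split at all finite places not dividing $p$.

Choose $\xi\in K^*$ with $\bar\xi=-\xi$. Both summands of $V_\ell(X)=U\oplus\xi U$ are isotropic, because $\tau_\ell$ reverses $e$. Hence, the symmetric form $e(x,\xi y)$ is non-degenerate on $U$. It is the trace of a symmetric $K^+\otimes\QQ_\ell$-bilinear form whose adjoint involution is $*$. So $*$ is both orthogonal and positive on $E_0$. By Section~\ref{inv_sec}, $E_0$ is split at all real places.

By the reciprocity law, $E_0$ is ramified at an even number of places over $p$. If such a place $v$ splits in $K$, and $w|v$, then $\inv_vE_0=\inv_wD_\pi$. This proves condition $(3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{adm_thm}.]
One direction is Proposition~\ref{obstruction}. Let $\pi$ be admissible, and let $w|p$ be a place of $K$. If $w=\bar w$, then the slope at $w$ is $1/2$ and $[K_w:\QQ_p]$ is even, so $\inv_wD_\pi=0$. If $w\neq\bar w$, then $\inv_{\bar w}D_\pi=-\inv_wD_\pi=\inv_wD_\pi$.

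Let $S$ be the set of places of $K^+$ below the ramified places of $D_\pi$. If the number of its elements is odd, add to $S$ a place over $p$ that does not split in $K$. Let $E_0$ be the central division algebra over $K^+$ with invariant $1/2$ at the places of $S$, and $0$ elsewhere. It satisfies the assumptions of Lemma~\ref{away}. Now apply Theorem~\ref{general}.
\end{proof}

\subsection{Non-admissible Weil numbers.}
\begin{prop}\label{non_adm}
Assume that $n$ does not divide the residue degree $f$ of some prime $\p$ of $L$ over $p$. Then there is a non-real Weil number that is not admissible over $L$.
\end{prop}
\begin{proof}
Note that $n\geq 2$. Choose $\pi_0\in\ZZ_p$ with $\ord_p\pi_0=1$ and $\pi_0^2\neq q$, and put $\beta_0=\pi_0+q/\pi_0\in p\ZZ_p$. By Hensel's lemma, there exists $N\geq 1$ with the following property: if $\beta\in L_\p$ and $\ord_p(\beta-\beta_0)\geq N$, then $x^2-\beta x+q$ has two distinct roots in $L_\p$, and one of them has valuation $1$.

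Let $C_g\in\ZZ[x]$ be the monic polynomial of degree $g$ defined by
\[C_g(y+q/y)=y^g+(q/y)^g.\]
We have $C_g\equiv x^g\pmod p$. On the interval $[-2\sqrt q,2\sqrt q]$ this polynomial takes the values $\pm 2q^{g/2}$ with alternating signs at $g+1$ points.

Fix a finite set of representatives for $\OO_L/p^N\OO_L$. For $g\geq 2$ choose $b$ in this set such that
\[C_g(\beta_0)+\beta_0+b\equiv 0\pmod{\p^N},\]
and $b\equiv 1$ modulo the other primes over $p$. Put $h=C_g+x+b$. If $g$ is large, then, by counting sign changes, every conjugate of $h$ has $g$ roots in $(-2\sqrt q,2\sqrt q)$. At the primes over $p$ other than $\p$ all roots of $h$ are units. At $\p$ we have $h\equiv x(x^{g-1}+1)$. So exactly one root $\beta$ is not a unit; it belongs to $L_\p$, and $\ord_p(\beta-\beta_0)\geq N$.

Put $K^+=L(\beta)$, and let $\pi$ be a root of $x^2-\beta x+q$. Then $\pi$ is a non-real Weil number. The field $K^+$ has exactly one non-ordinary place $v$ over $p$, and $K^+_v=L_\p$. By the choice of $N$, this place splits in $K$, and by~\eqref{inv} the invariants of $D_\pi$ over $v$ are $\pm f/n\neq 0$. The other places over $p$ are ordinary, so they split, and $D_\pi$ is unramified over them. Hence, condition $(3)$ of Definition~\ref{adm_def} fails.
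\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
The existence is Proposition~\ref{exist}. Conversely, a conjugation on $\AV_{L,\Pi}$ induces a conjugation on $\AV_{L,\Pi}[1/p]$. By Propositions~\ref{obstruction} and~\ref{non_adm}, $n$ divides every residue degree of $L$ over $p$.
\end{proof}

\section{Self-equivalences}
In this section $L=\QQ$. Recall that any equivalence between additive categories is additive.

\subsection{Slopes.}
\begin{proof}[Proof of Theorem~\ref{Q_thm}.(2).]
Let $c$ be a self-equivalence that takes $F$ to $V$. Suppose that for some $\pi\in\Pi$ the variety $B_\pi$ has a slope outside $\{0,1/2,1\}$. By symmetry, it has a slope $s$ with $0<s<1/2$. Since $c$ preserves $F+V$, it restricts to a self-equivalence of the category $\A_\pi$ of varieties isogenous to powers of $B_\pi$.

Let $\Delta$ be the image of $\DD$ in $\End_{\ZZ_p}(M(B_\pi))$. It is a $\ZZ_p$-order in a product of cyclic algebras over the fields $K_w$. The operators $\phi$ and $\psi$ are topologically nilpotent, so $\Delta$ is a local ring with residue field $\FF_q$. By Proposition~\ref{lattices}, any $\Delta$-lattice is a direct summand of $M(A)$ for some $A$ in $\A_\pi$.

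Tensor the groups of morphisms of $\A_\pi$ with $\ZZ_p$, split the idempotents, and take the objects on which $F+V$ is topologically nilpotent. By~\eqref{Tate}, we obtain the category of all $\Delta$-lattices, and $c$ induces a $\ZZ_p$-linear self-equivalence of it. Short exact sequences of lattices are precisely the kernel--cokernel pairs; therefore, $c$ preserves projective modules. The only indecomposable projective module is $\Delta$, so $c(\Delta)\cong\Delta$. We get a $\ZZ_p$-algebra automorphism $\alpha$ of $\Delta$ that interchanges $F$ and $V$.

We may assume that $\alpha$ acts on $W$ as a power of $\sigma$. Indeed, let $\zeta\in W$ be a primitive root of unity of order $q-1$. For some $j$ the element $\alpha(\zeta)$ is congruent to $\zeta'=\sigma^j(\zeta)$ modulo the maximal ideal. Then
\[u=\sum_{i=0}^{q-2}(\zeta')^{-i}\alpha(\zeta)^i\]
is a unit with $u\alpha(\zeta)u^{-1}=\zeta'$, and we replace $\alpha$ by $u\alpha(\cdot)u^{-1}$.

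Put $x=\alpha(\psi)$. Then $x^n=F$, and $xa=\sigma(a)x$ for all $a\in W$. The ring $\Delta$ is spanned over $W$ by the powers of $\phi$ and $\psi$, and it is the direct sum of its $\sigma^i$-linear parts for $i\in\ZZ/n\ZZ$. Hence, $x$ is a $W$-linear combination of the powers $\psi^j$ with $j\equiv 1\pmod n$ and $\phi^i$ with $i\equiv -1\pmod n$.

Define the weight of $\phi^i\psi^j$ as $is+j(1-s)$. Each of the powers above has weight at least $\min(1-s,(n-1)s)$, and this is greater than $s$, because $n\geq 3$. It follows that $F=x^n$ is a $W$-linear combination of monomials $\phi^i\psi^j$ of weight greater than $ns$ with $i\equiv j\pmod n$. Such a monomial is equal to $p^jF^{(i-j)/n}$. Take an eigenvector of $F$ in $M(B_\pi)\otimes_W\BQQ_p$ whose eigenvalue has valuation $ns$. Each monomial acts on it by a scalar whose valuation is the weight. Therefore, $F$ acts by a scalar of valuation greater than $ns$, which is absurd.
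\end{proof}

\subsection{The image of Frobenius.}
Let $\Pi$ and $\Phi$ be as in Theorem~\ref{rigid_thm}. There is a unique endomorphism $z$ of the identity functor such that $\Phi(z_A)=F_{\Phi(A)}$. It acts on $B_\pi$ by an element $z(\pi)$ of the center $\QQ(\pi)$ of $D_\pi$, and it is determined by the Galois equivariant function $\pi\mapsto z(\pi)$. Since $\Phi(B_\pi)$ is simple, $z(\pi)$ is a Weil number over $\FF_q$ that generates $\QQ(\pi)$.

We combine this bound on $z$ with the congruences that it satisfies, in the spirit of the theory of pseudo-polynomials~\cite{Hall}.

\begin{lemma}\label{parseval}
Let $t$ be an integer prime to $p$, and let $P=x^{2g}-tx^g+q^g$. If $g$ is large enough, then there exists $\eta\in\{\pm F,\pm V\}$ such that $z(\pi)=\eta(\pi)$ for all roots $\pi$ of $P$.
\end{lemma}
\begin{proof}
For large $g$ we have $t^2<4q^g$. Then $P$ is separable, and its roots are ordinary Weil numbers. The subring $R=\ZZ[F,V]$ of $\QQ[F]/(P(F))$ is an ordinary Deligne module. By Theorem~\ref{Deligne}, the multiplication by $z$ preserves $R$, so $z\in R$. Because of the relations $FV=q$ and $F^g+V^g=t$, we can write
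\[z=\sum_{i=0}^{g-1}(a_iF^i+b_iV^{g-i}),\quad\text{where } a_i,b_i\in\ZZ.\]
Let $\rho$ be a complex root of $x^2-tx+q^g$. If $\pi^g=\rho$, then $\bar\pi^{g-i}=\bar\rho q^{-i}\pi^i$, and
\[z(\pi)=\sum_{i=0}^{g-1}(a_i+b_i\bar\rho q^{-i})\pi^i.\]
Average the equality $|z(\pi)|^2=q$ over the $g$ roots of $\rho$. We obtain
\[q=\sum_{i=0}^{g-1}q^i|a_i+b_i\bar\rho q^{-i}|^2=m+t\sum_{i=0}^{g-1}a_ib_i,\quad\text{where } m=\sum_{i=0}^{g-1}(q^ia_i^2+q^{g-i}b_i^2).\]
We have $\sum|a_ib_i|\leq m/(2q^{g/2})$. So, if $g$ is large, then $m<q+1$, and the integer $m$ is at most $q$. This leaves the possibilities $z=a_0$, $z=\pm F$, and $z=\pm V$. The first is excluded, because $z(\pi)$ generates $\QQ(\pi)\neq\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid_thm}.]
Fix a prime $\ell\neq p$. For a finite Galois stable subset $\Pi'\subset\Pi$ let $S_{\Pi'}$ be the quotient of $\ZZ_\ell[F]$ by $\prod_{\pi\in\Pi'}(F-\pi)$. The element $F$ is invertible in this ring. By Proposition~\ref{lattices}, $S_{\Pi'}$ is a direct summand of $T_\ell(A)$ for some $A$ in $\AV_{\Pi'}$. Therefore, the restriction of $z$ to $\Pi'$ belongs to $S_{\Pi'}$.

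Let $N\geq 1$. Choose $t\equiv 2\pmod{\ell^N}$ prime to $p$. Choose $g$, large enough for Lemma~\ref{parseval}, such that $F^g\equiv V^g\equiv 1\pmod{\ell^NS_{\Pi'}}$. Let $P$ and $\eta$ be as in that lemma, and let $\Pi''$ be the union of $\Pi'$ and the set of roots of $P$. On $\Pi''$ the function $z-\eta$ is given by a polynomial in $F$ with coefficients in $\ZZ_\ell$. This polynomial vanishes at the roots of the monic separable polynomial $P$, so it is divisible by $P$. In $S_{\Pi'}$ we have
\[P(F)=F^g(F^g+V^g-t)\equiv 0\pmod{\ell^N}.\]
Hence, $z\equiv\eta\pmod{\ell^NS_{\Pi'}}$.

There are four choices for $\eta$, and one of them occurs for infinitely many $N$. For this choice $z=\eta$ on $\Pi'$. Finally, write $\Pi$ as an increasing union of finite Galois stable sets. The same $\eta$ works for infinitely many of them, and thus $z=\eta$ on $\Pi$.
\end{proof}

\end{document}
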